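\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathcal X_L}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Convexity and the space of Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell and Gogolev proved that the Anosov diffeomorphisms in a homotopy class on $\T^2$ form a space homotopy equivalent to $\T^2$. We give a short, elementary proof: after an explicit change of coordinates, the straight line to the linear model consists of Anosov diffeomorphisms. We also shorten the proof of their theorem that, on infranilmanifolds of large dimension, this space has infinitely many components and infinitely generated homotopy groups.
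\end{abstract}
\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed manifold $M$ is \emph{Anosov} if $TM$ is the sum of two $Df$-invariant subbundles $E^s$ and $E^u$ such that, for some $C>0$ and $\theta\in(0,1)$,
\[
\|Df^j|_{E^s}\|\le C\theta^j,\qquad \|Df^{-j}|_{E^u}\|\le C\theta^j,\qquad j\ge0 .
\]
The basic examples are the Anosov automorphisms of infranilmanifolds. Given such an automorphism $L$ and $r\in\{1,2,\dots,\infty\}$, let $\X$ be the space of $C^r$ Anosov diffeomorphisms homotopic to $L$, with the $C^r$ topology. We write $\Diff_0(M)$ and $\Top_0(M)$ for the groups of $C^\infty$ diffeomorphisms and of homeomorphisms that are homotopic to the identity.

Farrell and Gogolev~\cite{FG} proved two theorems about $\X$. The first says that $\X\simeq\T^2$ when $M=\T^2$. Their proof deforms the stable and unstable Jacobians by means of equilibrium states, following Cawley~\cite{C}. It then applies de la Llave's smooth conjugacy theorem~\cite{dlL} and smooths the resulting family of $C^{1+\text{H\"older}}$ maps. Gu and Shi~\cite{GS} have recently carried this method over to Anosov flows in dimension three.

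Our proof needs none of these steps. We find closed $1$-forms that do not vanish on $E^u$ and on $E^s$, respectively, sum their iterates, and use the primitives as coordinates. In these coordinates $Df$ takes values in a fixed convex set of matrices, all satisfying the same cone condition as $L$. Linear interpolation finishes the job. The argument is the same for every $r\ge1$.

The second theorem of~\cite{FG} concerns high dimensions and rests on pseudo-isotopy theory. There we keep the original strategy and its deep inputs, and the gain is more modest. The remarks at the end of Section~\ref{results} say what is borrowed and what is removed.

\section{Results}\label{results}

An \emph{infranilmanifold} is a compact quotient $M$ of a simply connected nilpotent Lie group $N$ by a torsion-free discrete subgroup $\pi$ of $N\rtimes G$, with $G$ a finite group of automorphisms. An \emph{Anosov automorphism} is a diffeomorphism $L$ of $M$ covered by an affine map $\widetilde L$ of $N$ whose linear part has no eigenvalue of modulus one.

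\begin{theorem}[{\cite[Theorem 1]{FG}}]\label{torus}
If $M=\T^2$, then $\X$ is homotopy equivalent to $\T^2$ for every $r\ge1$.
\end{theorem}

The proof is in Appendix~\ref{appA}, which is independent of the rest of the paper.

For higher dimensions we need two statements comparing $\Diff_0(M)$ with $\Top_0(M)$. Both are proved in Appendix~\ref{appB}. Here $M$ is an infranilmanifold of dimension $n$, and $\Z_p^\infty$ is a countably infinite direct sum of cyclic groups of order $p$.

\begin{prop}\label{zero}
If $n\ge10$, then $\pi_0\Diff_0(M)\to\pi_0\Top_0(M)$ has infinite image.
\end{prop}

\begin{prop}\label{odd}
Let $p$ be an odd prime, and suppose that either
\begin{enumerate}
\item[(a)] $M=\T^n$ and $2p-4\le k<(n-7)/3$, or
\item[(b)] $H_1(M;\mathbb Q)\ne0$, $k=2p-4$ and $n>6p-5$.
\end{enumerate}
Then there is a homomorphism $\Z_p^\infty\to\pi_k\Diff_0(M)$ whose composite with the map to $\pi_k\Top_0(M)$ has finite kernel.
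\end{prop}

\begin{theorem}[{\cite[Theorem 6]{FG}}]\label{high}
Let $L$ be an Anosov automorphism of $M$, and let $r\ge1$. If $n\ge10$, then $\X$ has infinitely many components. In cases \textup{(a)} and \textup{(b)} of Proposition~\ref{odd}, the group $\pi_k(\X,L)$ contains $\Z_p^\infty$.
\end{theorem}

The proof uses the following fact, proved in Appendix~\ref{appC}.

\begin{prop}\label{finite}
The centralizer $Z$ of $L$ in $\Top_0(M)$ is finite.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{high}]
Put $Y=\{(f,h)\in\X\times\Top_0(M): f=hLh^{-1}\}$. By structural stability, every $g$ near $f\in\X$ equals $h_gfh_g^{-1}$, where $h_g\in\Top_0(M)$ depends continuously on $g$. The maps $(g,z)\mapsto(g,h_ghz)$, $z\in Z$, therefore trivialize $Y\to\X$ near $f=hLh^{-1}$. So $Y$ is a finite covering of a union of components of $\X$. In particular, $Y\to\X$ is finite-to-one on $\pi_0$ and injective on $\pi_k$ for $k\ge1$.

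The inclusion $\Diff_0(M)\to\Top_0(M)$ factors through $Y$ by the map $\varphi\mapsto(\varphi L\varphi^{-1},\varphi)$. Proposition~\ref{zero} thus shows that $\pi_0Y$ is infinite, and hence so is $\pi_0\X$. Likewise, the homomorphism of Proposition~\ref{odd} has finite kernel when followed into $\pi_kY$, and hence when followed into $\pi_k\X$. A quotient of $\Z_p^\infty$ by a finite subgroup is isomorphic to $\Z_p^\infty$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The frame of the proof of Theorem~\ref{torus}, namely compact families followed by the theorems of Earle--Eells and Whitehead, comes from~\cite{FG}. Closed forms transverse to a flow go back to Schwartzman~\cite{S}. Summing iterates is Mather's construction of an adapted metric~\cite{Ma}; the point here is that, applied to closed forms, it produces coordinates. Lemma~\ref{forms} is related to the smoothing of foliated homeomorphisms by Bowden and Massoni~\cite{BM}, which we do not use.
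\item The plan for Theorem~\ref{high} is that of~\cite{FG}, as are the transfer argument and the algebra in characteristic two in Appendix~\ref{appB}. Proposition~\ref{finite} replaces their isotopy theorem for the centralizer, and with it the use of Walters' rigidity theorem. We also avoid the Hsiang--Sharpe computation of isotopy classes, the separate treatment of non-orientable tubes, and the involution on the splitting of $A(X\times S^1)$. In return we quote the finite generation of $K_2(\Z\pi)$ and $K_3(\Z\pi)$.
\end{enumerate}
\end{remarks}

\appendix
\section{Proof of Theorem~\ref{torus}}\label{appA}

\subsection{Conventions and background}
Since $\X$ depends only on the homotopy class of $L$, we may take $L$ linear. Choose linear coordinates $z=(x,y)$ in which
\[
\T^2=\R^2/\Lambda,\qquad L(x,y)=(\lambda x,\mu y),\qquad |\lambda|=|\mu|^{-1}>1 .
\]
Let $\sigma$ and $\tau$ be the signs of $\lambda$ and $\mu$. A map homotopic to the identity or to $L$ whose derivative is everywhere invertible is a covering of degree $\pm1$, and so is a diffeomorphism.

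We use the cone criterion, the stable manifold theorem, and the openness of the Anosov condition. We also use that $E^s$ and $E^u$ are continuous in $(f,z)$, and that $C$ and $\theta$ can be chosen locally uniformly in $f$; see~\cite{KH}. Beyond this textbook material we quote three classical theorems.
\begin{itemize}
\item (Franks, Manning~\cite{F,M}.) For each $f\in\X$ there is $h\in\Top_0(\T^2)$ with $hf=Lh$.
\item (Earle--Eells~\cite{EE}.) The subgroup of $\Diff_0(\T^2)$ fixing $0$ is contractible.
\item (Palais~\cite{P}.) A metrizable manifold modeled on a Banach or Fr\'echet space has the homotopy type of a CW complex.
\end{itemize}

\subsection{Step 1: a convex set of Anosov diffeomorphisms}
Let
\[
U=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}:\ \max(|b|,|c|)<\min(\sigma a-1,\ \tau d,\ 1-\tau d)\right\}.
\]
This set of matrices is open and convex, and it contains $L$.

\begin{lemma}\label{cone}
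If a $C^r$ map $g\colon\T^2\to\T^2$ is homotopic to $L$ and $Dg(z)\in U$ for all $z$, then $g\in\X$.
\end{lemma}

\begin{proof}
In $U$ we have $|bc|<d^2<|ad|$, so $g$ is a diffeomorphism. By compactness there is $\nu<1$ with $|a|-|b|\ge\nu^{-1}$ and $|c|+|d|\le\nu$ at every point. Let $v\ne0$ and $w=Dg\,v$.

If $|v_2|\le|v_1|$, then $|w_1|\ge\nu^{-1}|v_1|$ and $|w_2|\le\nu|v_1|$. Consequently, if $|w_1|\le|w_2|$, then $|v_1|<|v_2|$, and so $|w_2|\le\nu|v_2|$. Thus $Dg$ maps the horizontal cone strictly into itself and expands it in the maximum norm, and $Dg^{-1}$ does the same to the vertical cone. The cone criterion applies.
\end{proof}

\subsection{Step 2: closed forms}
A \emph{$u$-form} for $f\in\X$ is a form $\omega=dx+d\psi$, with $\psi\in C^1(\T^2)$, whose restriction to $E^u$ vanishes nowhere. An \emph{$s$-form} is defined in the same way, with $dy$ and $E^s$.

\begin{lemma}\label{forms}
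Every $f\in\X$ has a $C^\infty$ $u$-form, and any two $u$-forms for $f$ have the same sign on $E^u$. The same holds for $s$-forms and $E^s$.
\end{lemma}

\begin{proof}
The difference of two $u$-forms is the differential of a function on $\T^2$, so it vanishes at some point. Their ratio on $E^u$ is continuous, nowhere zero, and equal to $1$ at that point. Hence it is positive.

For existence, lift the conjugacy $h$ to $\R^2$ and let $H$ be its first coordinate. Then $H-x$ is $\Lambda$-periodic, and the level sets of $H$ are the lifted stable leaves of $f$.

We claim that for small $\varepsilon>0$ and every $z$, the function $H$ is injective on each chord of the disc $B(z,\varepsilon)$ parallel to $E^u(z)$. Suppose two points of such a chord have the same value of $H$. They are joined by an arc of a stable leaf, which is the preimage under $h$ of a vertical segment. As $h$ and $h^{-1}$ are uniformly continuous, this arc lies uniformly close to $z$ when $\varepsilon$ is small. By Rolle's theorem it has a tangent parallel to the chord. So $E^s(z')$ is parallel to $E^u(z)$ for some $z'$ close to $z$. This is impossible for small $\varepsilon$, because $E^s$ and $E^u$ are uniformly continuous and transverse.

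Fix $z$ and a unit vector $v\in E^u(z)$. The pairs $(z',z'+tv)$ of points of $B(z,\varepsilon)$ with $t>0$ form a convex set, so $H(z'+tv)-H(z')$ has constant sign on it. After replacing $v$ by $-v$ if necessary, $H$ is strictly increasing along all chords in the direction $v$.

Let $\beta$ be a smooth function of integral one that is positive on $B(0,\varepsilon)$ and zero elsewhere. Integration by parts along each chord expresses $\partial_v(H*\beta)(z)$ as an integral, over the chords, of the Stieltjes integrals $\int\beta(z-\cdot)\,dH$. These are positive, so $\partial_v(H*\beta)(z)>0$. Since $H*\beta-x$ is periodic, $d(H*\beta)$ is a smooth $u$-form.

For $s$-forms, apply the same argument to $f^{-1}$.
\end{proof}

The lemma has two consequences. First, the $u$-forms for $f$ form a convex set. Second, if $\omega$ is a $u$-form then so is $\lambda^{-1}f^*\omega$, and hence $\sigma f^*\omega$ has the same sign as $\omega$ on $E^u$. The corresponding statements hold for $s$-forms, with $\tau$ and $f^{-1}$.

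\subsection{Step 3: adapted coordinates}

\begin{lemma}\label{chart}
Let $(f_\kappa)_{\kappa\in S^k}$ be a continuous family in $\X$. There is a continuous family $\varphi_\kappa\in\Diff_0(\T^2)$, with $\varphi_\kappa(0)=0$, such that the derivative of $\varphi_\kappa f_\kappa\varphi_\kappa^{-1}$ lies in $U$ at every point.
\end{lemma}

\begin{proof}
A $u$-form for $f_\kappa$ remains a $u$-form for nearby parameters. By convexity, a partition of unity on $S^k$ therefore gives a continuous family of smooth $u$-forms $\omega$. In the same way we get a family of $s$-forms $\eta$. We drop $\kappa$ from the notation. All bounds and limits below are uniform in $\kappa$ and in $z\in\T^2$.

Put
\[
\omega_m=\sum_{j=0}^{m-1}\sigma^j(f^j)^*\omega,\qquad
\eta_m=\sum_{j=0}^{m-1}\tau^j(f^{-j})^*\eta .
\]
These forms differ from $c_m\,dx$ and $c_m\,dy$ by differentials of $C^r$ functions on $\T^2$, with the same constant $c_m=\sum_{j<m}|\lambda|^j$. Hence
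\[
\varphi(z)=\frac1{c_m}\int_0^z(\omega_m,\eta_m)
\]
defines a $C^r$ self-map of $\T^2$ that fixes $0$ and is homotopic to the identity. We show that it has the required property when $m$ is large.

Let $e^u\in E^u$ and $e^s\in E^s$ be the vector fields with $\omega(e^u)=\eta(e^s)=1$, and let $w_j=\sigma^j\omega(Df^je^u)$. By Step~2 each $w_j$ is positive, and
\[
Df^je^u=\sigma^jw_j\,e^u\circ f^j,\qquad w_0=1,\qquad w_{i+j}=w_i\,(w_j\circ f^i).
\]
Hyperbolicity gives $w_j\ge C_1^{-1}\theta^{-j}$, and hence $w_j\le C_1\theta^{m-j}w_m$ for $j\le m$. Therefore
\begin{equation}\label{sum}
\omega_m(e^u)=w_0+\dots+w_{m-1}\to\infty,\qquad \omega_m(e^u)\le C_2w_m ,
\end{equation}
with $C_2$ independent of $m$. On the other hand, $\omega_m(e^s)$ is bounded by a convergent geometric series. Symmetrically, $\eta_m(e^s)\to\infty$, while $\eta_m(e^u)$ stays bounded.

Now use the frame $V^u=e^u/\omega_m(e^u)$, $V^s=e^s/\eta_m(e^s)$. The matrix of $D\varphi$ from this frame to the standard one is $c_m^{-1}B$, where
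\[
B=\begin{pmatrix}1&\omega_m(e^s)/\eta_m(e^s)\\ \eta_m(e^u)/\omega_m(e^u)&1\end{pmatrix}\longrightarrow I
\qquad(m\to\infty).
\]
In particular, $\varphi$ is a diffeomorphism for large $m$.

In the same frame $Df$ is diagonal. Write it as $\operatorname{diag}(\sigma a,\tau d)$. Then
\[
a=\frac{w_1+\dots+w_m}{w_0+\dots+w_{m-1}}=1+\frac{w_m-1}{\omega_m(e^u)} .
\]
The first expression shows that $a\le\max w_1$, since $w_{j+1}\le(\max w_1)\,w_j$. The second, together with \eqref{sum}, shows that $a\ge1+1/(2C_2)$ as soon as $w_m\ge2$. The same argument for $f^{-1}$ gives bounds of the same kind for $1/d$. So for all large $m$, the matrices $\operatorname{diag}(\sigma a,\tau d)$ lie in one compact subset of $U$, independent of $m$. Since $B\to I$ and $U$ is open,
\[
D(\varphi f\varphi^{-1})(\varphi(z))=B(f(z))\begin{pmatrix}\sigma a(z)&0\\0&\tau d(z)\end{pmatrix}B(z)^{-1}\in U
\]
for large $m$.

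Fix such an $m$. Finally, mollify the periodic map $\varphi-\id$ and subtract its value at $0$. This gives a continuous family of $C^\infty$ maps, as close as we like to the original family in the $C^1$ topology. The conditions just verified are $C^1$ open, so they persist.
\end{proof}

\subsection{Step 4: $\X\simeq\T^2$}
A map $g$ homotopic to $L$ can be written as $g(z)=Lz+q(z)$, where $q\colon\T^2\to\R^2$ is unique up to a constant in $\Lambda$. Let $\bar q$ be the mean value of $q$. Define
\[
\rho\colon\X\to\T^2,\quad\rho(g)=\bar q\bmod\Lambda,\qquad\qquad
\iota\colon\T^2\to\X,\quad\iota(v)=L+v .
\]
Both maps are continuous, and $\rho\iota=\id$.

Let $\alpha\colon S^k\to\X$, $k\ge0$, be a continuous family $(f_\kappa)$, and take $(\varphi_\kappa)$ from Lemma~\ref{chart}. By the Earle--Eells theorem, $(\varphi_\kappa)$ is homotopic in $\Diff_0(\T^2)$ to the constant family $\id$. So $\alpha$ is homotopic in $\X$ to the family $g_\kappa=\varphi_\kappa f_\kappa\varphi_\kappa^{-1}$. For each member $g=L+q$ of this family, put
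\[
g_t=L+(1-t)q+t\bar q,\qquad 0\le t\le1 .
\]
As a map of $\T^2$, this does not depend on the choice of $q$. Its derivative $(1-t)Dg+tL$ lies in $U$, so $g_t\in\X$ by Lemma~\ref{cone}. Thus $\alpha$ is homotopic to $\iota\gamma$ for some $\gamma\colon S^k\to\T^2$. Applying $\rho$ gives $\gamma\simeq\rho\alpha$, so that $\alpha\simeq\iota\rho\alpha$.

For $k=0$ this shows that $\X$ is path connected. For $k\ge1$ it shows that $\alpha$ is null-homotopic whenever $\rho\alpha$ is. Hence $\rho$ is injective on homotopy groups, and it is surjective because $\rho\iota=\id$. The space $\X$ is open in the metrizable manifold $C^r(\T^2,\T^2)$, so it has the homotopy type of a CW complex. By Whitehead's theorem, $\rho$ is a homotopy equivalence. \qed

\section{Proofs of Propositions~\ref{zero} and~\ref{odd}}\label{appB}

For a compact smooth $n$-manifold $W$, let $P(W)$ be the group of smooth pseudo-isotopies. These are the diffeomorphisms of $W\times[0,1]$ that fix $W\times0$ and $\partial W\times[0,1]$ pointwise. Let $P^{\rm top}(W)$ be its topological analogue. Both carry the canonical involution $x\mapsto\bar x$, which commutes with extension by the identity along embeddings of codimension zero. Restriction to $M\times1$ gives a map $P(M)\to\Diff_0(M)$, and we denote by
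\[
t\colon\pi_kP(M)\to\pi_k\Diff_0(M)\to\pi_k\Top_0(M)
\]
the resulting composite.

Every degree $k$ used below satisfies $n\ge\max(2k+9,3k+7)$, which is Igusa's stable range~\cite{I88}. We quote the following results in that range.

\begin{fact}[\cite{I88,WJR}]\label{functor}
There is an isomorphism $\pi_kP(W)\cong\pi_{k+2}\Wh(W)$, where the smooth Whitehead space $\Wh$ is a homotopy functor. It is natural for embeddings of codimension zero and for families of them.
\end{fact}

\begin{fact}[{\cite[Corollary 4.2]{FO}}]\label{smooth}
The map $\pi_kP(W)\to\pi_kP^{\rm top}(W)$ has finitely generated kernel and cokernel.
\end{fact}

\begin{fact}[Hatcher's spectral sequence {\cite[\S2]{H}}]\label{hatcher}
Let $\widetilde\Top(M)$ be the group of block homeomorphisms. Restriction to $M\times1$ induces on $\pi_kP^{\rm top}(M)$ a map that factors as the projection to the coinvariants, followed by
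\[
H_0\big(\Z_2;\pi_kP^{\rm top}(M)\big)\xrightarrow{\ e\ }
\pi_{k+1}\big(\widetilde\Top(M)/\Top(M)\big)\xrightarrow{\ \partial\ }\pi_k\Top(M).
\]
Here $\Z_2$ acts by $x\mapsto\epsilon\bar x$ for a sign $\epsilon$. The kernel of $e$ is a $2$-primary torsion group, and it is trivial if $k=0$.
\end{fact}

\begin{fact}[Farrell--Hsiang~\cite{FH}]\label{rigid}
For an infranilmanifold $M$ with $n\ge5$ and for $j\ge1$, the group $\pi_j\widetilde\Top(M)$ is the $j$th homotopy group of the space of self-homotopy equivalences of $M$. It is therefore the center of $\pi$ for $j=1$, and zero for $j\ge2$.
\end{fact}

The center of $\pi$ is finitely generated, so $\ker\partial$ is finitely generated for $k=0$ and trivial for $k\ge1$.

\begin{fact}[Hatcher--Wagoner, as corrected by Igusa~\cite{I84}]\label{igusa}
If $\pi_2M=0$, there is an exact sequence
\[
K_3(\Z\pi)\to\Wh_1^+(\pi;\Z_2)\to\pi_0P(M)\to\Wh_2(\pi)\to0 .
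\]
Here $\Wh_1^+(\pi;\Z_2)$ is the $\Z_2$-vector space on the nontrivial conjugacy classes of $\pi$, and $\Wh_2(\pi)$ is a quotient of $K_2(\Z\pi)$.
\end{fact}

For an infranilmanifold, $K_j(\Z\pi)\cong H_j(M;\mathbf K(\Z))$ by~\cite{BFL}. These groups are finitely generated, because the groups $K_j(\Z)$ are (Quillen).

Call a subgroup $S\cong\Z_p^\infty$ of $\pi_kP(W)$ \emph{good} if both $x\mapsto x+\bar x$ and $x\mapsto x-\bar x$ are injective on $S$.

\begin{fact}[{\cite[Proposition 4.6]{FO}}, based on \cite{GKM}]\label{circle}
For every odd prime $p$, the group $\pi_{2p-4}P(S^1\times D^{n-1})$ has a good subgroup $S_0$.
\end{fact}

\begin{fact}[\cite{HKVWW}]\label{bhs}
For a connected finite complex $X$ and $j\ge3$, the assembly map
\[
\pi_j\Wh(X)\oplus\pi_{j-1}\Wh(X)\to\pi_j\Wh(X\times S^1),
\]
defined by the circle of inclusions $X\to X\times S^1$, is injective.
\end{fact}

This is the fundamental theorem for Waldhausen's $A(X)$, restricted to its natural direct factor $\Wh(X)$.

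\begin{proof}[Proof of Proposition~\ref{zero}]
The group $\pi$ has a normal nilpotent subgroup of finite index. The center of that subgroup is infinite, and its elements have finite conjugacy classes in $\pi$. So $\pi$ has infinitely many conjugacy classes. By Fact~\ref{igusa}, the abelian group $A=\pi_0P(M)$ contains $\Z_2^\infty$ with finitely generated quotient. Hence $2A$ is finitely generated and $A/2A$ is infinite.

On $A/2A$ the map $T(x)=x+\bar x$ has square zero. Thus $\operatorname{coker}T$ surjects onto $(A/2A)/\ker T\cong\operatorname{im}T$. If $\operatorname{coker}T$ were finite, then $\operatorname{im}T$ and $A/2A$ would be finite too. So $\operatorname{coker}T$ is an infinite $\Z_2$-vector space. It is a quotient of $H_0(\Z_2;A)$, which is therefore not finitely generated. By Facts~\ref{smooth}--\ref{rigid}, $t$ induces a map $H_0(\Z_2;A)\to\pi_0\Top_0(M)$ with finitely generated kernel. Its image is therefore infinite.
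\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
It is enough to find a good subgroup $S$ of $\pi_kP(M)$. Indeed, let $x\in S$ satisfy $t(x)=0$. By Facts~\ref{hatcher} and~\ref{rigid}, the class of $x$ in $H_0(\Z_2;\pi_kP^{\rm top}(M))$ has order a power of $2$. It is also killed by $p$, so it is zero. Hence $x+\epsilon\bar x$ vanishes in $\pi_kP^{\rm top}(M)$. By Fact~\ref{smooth}, only finitely many elements killed by $p$ do so. Since $S$ is good, $S\cap\ker t$ is finite.

To construct $S$, we map $S_0$ to $\pi_kP(M)$ by a homomorphism that commutes with the involution and is injective on $p$-torsion.

\emph{Case} (b). Choose $\chi\colon M\to S^1$ and a loop on which $\chi$ has degree one. The square of this loop preserves orientation, so it is the core of an embedding $j\colon S^1\times D^{n-1}\to M$. By Fact~\ref{functor}, $\chi_*j_*$ agrees with the map induced by an embedding of $S^1\times D^{n-1}$ in itself of degree two. In the double cover of $S^1\times D^{n-1}$, this embedding lifts to two disjoint embeddings of degree one. Following $\chi_*j_*$ by the lift of pseudo-isotopies to the double cover therefore gives multiplication by $2$. So $j_*$ is injective on $p$-torsion, and we take $S=j_*S_0$.

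\emph{Case} (a). Let $W_i=\T^i\times D^{n-i}$. Identify $W_i$ with the part of $W_{i+1}$ that lies over an arc in the last circle factor. A pseudo-isotopy of $W_i$, extended by the identity and conjugated by the rotations of that circle, gives a free loop in $P(W_{i+1})$. The homotopy groups of a free loop space split naturally, so we obtain homomorphisms
\[
\pi_lP(W_i)\to\pi_lP(W_{i+1}),\qquad \pi_lP(W_i)\to\pi_{l+1}P(W_{i+1}).
\]
They commute with the involution, because conjugation by a rotation does. Under Fact~\ref{functor} they are the components of the assembly map, so they are injective by Fact~\ref{bhs}. Pass from $W_1$ to $W_n=\T^n$ in $n-1$ steps. Use the second homomorphism in exactly $k-(2p-4)\le n-1$ of these steps, and the first in the others. The image of $S_0$ is the required subgroup $S$.
\end{proof}

\section{Proof of Proposition~\ref{finite}}\label{appC}

Two distinct orbits of $\widetilde L$ in $N$ cannot stay a bounded distance apart for all times, because in exponential coordinates their difference evolves by a hyperbolic linear map. A homeomorphism of $N$ that commutes with $\pi$ moves points a bounded distance. If it also commutes with $\widetilde L$, it is therefore the identity.

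Let $\widetilde Z$ be the group of those lifts of elements of $Z$ that commute with $\pi$. Every element of $Z$ has such a lift, being homotopic to the identity. So $Z=\widetilde Z/\mathcal C$, where $\mathcal C$ is the center of $\pi$, a finitely generated abelian group.

For $g\in\widetilde Z$, the commutator $g\widetilde Lg^{-1}\widetilde L^{-1}$ covers the identity and commutes with $\pi$, so it lies in $\mathcal C$. This defines a map $\widetilde Z\to\mathcal C$. It is a homomorphism because $\widetilde Z$ commutes with $\mathcal C$, and it is injective by the first paragraph. Thus $\widetilde Z$ is a finitely generated abelian group of the same rank as its subgroup $\mathcal C$, and $Z$ is finite. \qed

\end{document}
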